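\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{bkps}{Theorem ([BKPS])}
\newtheorem*{main}{Main Theorem}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\X}{\mathcal X}
\newcommand{\cS}{\mathcal S}

\title[Picard numbers and the maximum principle]
{Jumping Picard numbers and the maximum principle\\
-- A short proof of a theorem of K.~Oguiso}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Oguiso's theorem that, in a non-trivial family of
hyperk\"ahler manifolds over a disk, the Picard number jumps on a dense
countable set. Density follows from one inequality, which holds for rational
classes by the maximum principle and for real classes by continuity.
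\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

When a compact K\"ahler manifold is deformed, an integral cohomology class may
be of type $(1,1)$ on some fibers and not on others. For K3 surfaces this is
hard to avoid. R.~Borcherds, L.~Katzarkov, T.~Pantev and
N.~I.~Shepherd-Barron used automorphic forms to prove the following.

\begin{bkps}
If the fibers of a smooth family over a complete base are minimal K\"ahler
surfaces of Kodaira dimension zero, all with the same Picard number, then the
family is isotrivial.
\end{bkps}

K.~Oguiso [Og2], [Og3] showed that the phenomenon is local on the base and
occurs for hyperk\"ahler manifolds of every dimension. This note gives a
simpler proof of his result.

Throughout, a \emph{hyperk\"ahler manifold} is a compact, simply connected
K\"ahler manifold $F$ whose space of holomorphic $2$-forms is spanned by a
symplectic form $\omega_F$. A \emph{family} is a proper holomorphic
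submersion. We use the same background as [Og2], due to Beauville [Be],
Bogomolov [Bo] and Griffiths; see [Hu1, Section~1] and [Vo, Chapter~10].
\begin{enumerate}
\item The group $H^2(F,\Z)$ carries a non-degenerate symmetric bilinear form
$(*.*)$, locally constant in families, such that
\[
(\omega_F.\omega_F)=0,\qquad (\omega_F.\overline{\omega}_F)>0,\qquad
H^{1,1}(F)=(\C\omega_F\oplus\C\overline{\omega}_F)^{\perp}.
\]
\item In a family, the period $[\omega_F]\in\mathbb P(H^2(F,\C))$ varies
holomorphically.
\item Every deformation of $F$ is, near the base point, a pull-back of the
Kuranishi family of $F$. The period map of the Kuranishi family is injective
near the base point (local Torelli Theorem).
\end{enumerate}
By (1) and the Lefschetz $(1,1)$-Theorem, the Picard number of $F$ is
\[
\rho(F)=\dim_\Q\{v\in H^2(F,\Q)\mid (v.\omega_F)=0\}.
\]

A family $f:\X\to\Delta$ over an open disk is \emph{trivial} if it is
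isomorphic over $\Delta$ to a product $F\times\Delta$. Here is the Main
Theorem of [Og2].

\begin{main}
Suppose that a family $f:\X\to\Delta$ of hyperk\"ahler manifolds is not
trivial, and let $M$ be the least Picard number of a fiber. Then the set
\[
\cS:=\{t\in\Delta\mid\rho(\X_t)>M\}
\]
is countable, and it is dense in $\Delta$ for the classical topology.
\end{main}

The idea is as follows. Each real class $v$ gives a holomorphic function
$h_v(t)=(v.\omega_{\X_t})$. If there is no jump near a point $a$, then on
every small circle $\gamma$ centered at $a$ we have
\begin{equation}\tag{$*$}
\min_{t\in\gamma}|h_v(t)|\le |h_v(a)|
\end{equation}
for all rational $v$, and hence for all real $v$. This forces every real
$(1,1)$-class on $\X_a$ to remain of type $(1,1)$, so the period cannot move.

\begin{example}
Consider the family of Kummer surfaces
$\mathrm{Km}(E_t\times E_{\sqrt{-1}})$ of [Og2], where
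$E_t=\C/(\Z+\Z t)$ and $\Delta$ lies in the upper half plane. With the
$2$-form $dz_1\wedge dz_2$, rational classes give the functions
$\alpha+\beta t$ with $\alpha,\beta\in\Q(\sqrt{-1})$, and real classes give
those with $\alpha,\beta\in\C$. The function $t-a$ violates $(*)$ at any
given $a$. Accordingly, $\cS=\Delta\cap\Q(\sqrt{-1})$ is dense.
\end{example}

Let us compare this with the earlier proofs. Oguiso passes to the orthogonal
complement of the generic N\'eron--Severi lattice, shows that it has rank at
least three, and takes coordinates on it. He constructs a system of real
hyperplanes through a given period and proves that one of them does not contain
the period curve. He then moves that hyperplane to a rational one by an
estimate and Rouch\'e's Theorem. The other standard proof uses M.~Green's
density criterion ([CHM], [Vo, Proposition~17.20]; see [Hu2, Chapter~6] for K3
surfaces). There one finds a point and a real $(1,1)$-class at which the
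infinitesimal variation of Hodge structure maps onto $H^{0,2}$. One deduces
that the bundle of real $(1,1)$-classes maps submersively to $H^2(F,\R)$ at
that class. R.~D\'eev [De, 3.4] gives a brief argument of a similar kind,
which perturbs tangent hyperplanes in the period domain.

In these arguments one has to find a real class in good position and then show
that its zero survives a perturbation. Below no class is chosen: the inequality
$(*)$ is a closed condition, and so passes to all real classes at once. The
proof needs no auxiliary lattice, no coordinates, no derivative of the period
map and no counting of zeros.

Several ingredients are borrowed. Approximating real classes by rational ones
is common to all the proofs above. The plan of showing that the period is
constant on a disk without jumps appears in [Og1]. Our last step, that a
positive plane carries only two periods, is used in [Og2, Claim~1]. An
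inequality of the form $(*)$ is familiar from textbook proofs of Hurwitz's
theorem on limits of zero-free functions. Our contribution is the observation
that $(*)$ replaces all the other steps.

\section{Proof of the Main Theorem}

Since $\Delta$ is simply connected, we may identify all the lattices
$H^2(\X_t,\Z)$ with one lattice $\Lambda$. Write $\Lambda_K:=\Lambda\otimes K$
for $K=\Q,\R,\C$. The period map $p:\Delta\to\mathbb P(\Lambda_\C)$ is
holomorphic by (2). Line bundles on a disk are trivial, so $p(t)=[\omega(t)]$
for a holomorphic map $\omega:\Delta\to\Lambda_\C-\{0\}$. Put
\[
h_v(t):=(v.\omega(t))\qquad(v\in\Lambda_\R,\ t\in\Delta).
\]
This is holomorphic in $t$ and linear in $v$.

We first recall the standard reason why \emph{$p$ is not constant}. If it were,
then by (3) the local classifying maps to the Kuranishi spaces would be
constant, and $f$ would be locally a product with some fiber $F$. We have
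$H^0(T_F)\simeq H^0(\Omega^1_F)=0$, so a holomorphic family of automorphisms of
$F$ is locally constant. Thus $f$ would be a bundle with locally constant
transition maps over the simply connected space $\Delta$, hence trivial.

\medskip
Next we show that \emph{$\cS$ is countable}. The space
$\{v\in\Lambda_\Q\mid h_v(t)=0\}$ has dimension $\rho(\X_t)$ and contains
$N:=\{v\in\Lambda_\Q\mid h_v\equiv0\}$. It is larger than $N$ exactly when $t$
is a zero of one of the countably many non-zero holomorphic functions $h_v$,
$v\in\Lambda_\Q-N$. Such points $t$ form a countable set, which cannot be all
of $\Delta$. Hence $M=\dim N$, and $\cS$ is this countable set:
\[
\cS=\bigcup_{v\in\Lambda_\Q-N}h_v^{-1}(0).
\]

\medskip
It remains to show that \emph{$\cS$ is dense}. Suppose that some open disk
$U\subset\Delta$, with center $a$, does not meet $\cS$.

\begin{claim}
For every $v\in\Lambda_\R$ and every circle $\gamma\subset U$ centered at $a$,
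we have $\min_\gamma|h_v|\le|h_v(a)|$.
\end{claim}

\begin{proof}
If $v$ is rational, then either $h_v\equiv0$ or $h_v$ has no zero in $U$. In
the first case the inequality is clear, and in the second it is the maximum
principle for $1/h_v$. Both sides are continuous in $v$, because $\gamma$ is
compact. So the inequality extends from $\Lambda_\Q$ to $\Lambda_\R$.
\end{proof}

\begin{claim}
The map $p$ is constant.
\end{claim}

\begin{proof}
Let $v$ be any real class in $H^{1,1}(\X_a)$. Then $h_v(a)=0$, so by Claim~1
the function $h_v$ has a zero on every small circle centered at $a$. Hence
$h_v\equiv0$ on $\Delta$. Real classes span $H^{1,1}(\X_a)$, so every
$\omega(t)$ is orthogonal to $H^{1,1}(\X_a)$. By (1), we can write
$\omega(t)=x\,\omega(a)+y\,\overline{\omega(a)}$ with $x,y\in\C$, and
\[
0=(\omega(t).\omega(t))=2xy\,(\omega(a).\overline{\omega(a)})
\]
gives $xy=0$. Thus $p$ takes at most the two values $[\omega(a)]$ and
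$[\overline{\omega(a)}]$. As $\Delta$ is connected, $p$ is constant.
\end{proof}

Claim~2 contradicts the non-triviality of $f$. Therefore $\cS$ is dense.
\hfill Q.E.D.

\begin{remark}
The fibers need not be projective, the form may be degenerate on $N$, and $p$
may be ramified at $a$; none of these cases needs separate treatment. The
relation $(\omega.\omega)=0$ enters only at the end of Claim~2, but it cannot
be dropped. For instance, the non-constant map $t\mapsto[1:t]$ from the upper
half plane to $\mathbb P^1$ meets no real hyperplane.
\end{remark}

\end{document}
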